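\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rD}{\mathrm{D}}
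\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\fgen}{\mathrm{fg}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[Formal characters for twisted commutative algebras]{Formal characters for twisted commutative algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden found a closed formula for the character of a finitely generated module over a twisted commutative algebra generated in degree~1. It is expressed through the K-theory of Grassmannians, and their proof depends on a structure theory for the derived category of such modules. We prove the formula, together with the description of the Grothendieck group that underlies it, without that theory. The argument uses Koszul complexes, the Jacobi--Trudi identity, and one induction over projective bundles.
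\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Frobenius characteristics of a sequence $M=(M_n)_{n \ge 0}$ of symmetric group representations add up to a series $\Theta_M$ of symmetric functions, which often has a closed form. Let $s_n$ be the complete symmetric function of degree $n$, and put $\sigma_k=\sum_{n \ge k} \binom{n}{k} s_n$. Here are three instances.
\begin{enumerate}
\item If $M_n=(\bC^d)^{\otimes n}$ then $\Theta_M=\sigma_0^d$.
\item If $M_n=\Sym^n(\bC^2)$, with trivial action, then $\Theta_M=\sigma_0+\sigma_1$.
\item If $M_n$ is the kernel of the summation map $\bC^n \to \bC$ then $\Theta_M=(s_1-1)\sigma_0+1$.
\end{enumerate}
Each of these sequences is a finitely generated module over a twisted commutative algebra (tca) generated in degree~1. The main theorem of Sam and Snowden's paper \cite{hilb} gives a formula of this kind for every such module. Our purpose is to give a short, self-contained proof of it.

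\subsection{Statement of results}

Let $\cE$ be a vector bundle of rank $d$ on a scheme $X$, and let $A$ be the tca $\Sym(\cE \otimes \bC^{\infty})$. Write $\Lambda$ for the ring of symmetric functions and $\rK(A)$ for the Grothendieck group of finitely generated $A$-modules. The theorem, stated precisely as Theorem~\ref{thm:main}, says that
\begin{equation} \label{eq:decomp}
\rK(A) \cong \bigoplus_{r=0}^d \Lambda \otimes \rK(\Gr_r(\cE)),
\end{equation}
and that on the $r$th summand $\Theta$ is given by an explicit polynomial in the $s_n$ and $\sigma_k$, homogeneous of degree $r$ in the latter. It follows that the character of a module determines its class in $\rK(A)$.

Our proof begins with this last consequence. The steps are as follows.
\begin{enumerate}
\item A module whose Schur functors have at most $n$ rows is determined by its value on $\bC^n$, where it has a finite free resolution. This shows at once that $\Theta$ is injective on $\rK(A)$. The decomposition \eqref{eq:decomp} thereby becomes a statement about symmetric functions.
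\item The Jacobi--Trudi identity recovers $\Theta_M$ from the character of $M(\bC^n)$, which is a series in $n$ variables.
\item We eliminate these variables one at a time. Eliminating a variable produces a pushforward from the projective bundle of $\cE$, plus finitely many terms with coefficients in $\Lambda$. Choosing the pushforward $r$ times leads to $\Gr_r(\cE)$.
\end{enumerate}
The heart of the matter is the recursion \eqref{eq:recursion} that carries out step~(c).

\subsection{Relation to previous work}

The theorem is due to Sam and Snowden: the character formula and the injectivity of $\Theta$ are \cite[Theorem~3.3, Corollary~3.4]{hilb}, and \eqref{eq:decomp} is \cite[Theorem~6.19]{symu1}. Once \eqref{eq:decomp} is known the formula is a brief calculation, which we reproduce as Lemma~\ref{lem:formula}. The difficulty is in \eqref{eq:decomp}. It is obtained in \cite{symu1} by stratifying the module category by rank, identifying the Serre quotients, proving a finiteness theorem for local cohomology, and deducing a semi-orthogonal decomposition. Lemmas~\ref{lem:res}--\ref{lem:key} below take the place of all of this, and we assume no result from either paper. There is also an elementary argument by torus integration in \cite[\S 4.3]{hilb}. It gives the shape of the enhanced Hilbert series over a point, but not the Grassmannian formula or \eqref{eq:decomp}.

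Several of our ingredients are borrowed. Evaluation on $\bC^n$ was applied to Hilbert series by Snowden \cite{delta}. Truncated free modules are used in \cite[Appendix~B]{symu1} to study regularity. Step~(b) is the mechanism behind Gessel's determinant \cite[Theorem~16]{gessel}, which is applied to determinantal rings in \cite[\S 7.3]{hilb}. Removing one variable at a time is the idea of Bernstein's operators \cite[\S I.5, Example~29]{macdonald}, and Darondeau and Pragacz \cite{DP} use a similar induction over projective bundles to prove Gysin formulas. Uniqueness in \eqref{eq:decomp} comes from Kapranov's resolution of the diagonal \cite{kapranov}; compare \cite[Appendix~A]{symu1}. The contribution of this paper is to prove the injectivity of $\Theta$ first, and then to derive \eqref{eq:decomp} from the recursion.

Our argument lives in Grothendieck groups. It does not reprove the statements of \cite{symu1} about derived categories, or the other results of \cite{hilb} that need them. On the other hand, it does not require the ample line bundle assumed in \cite[\S 3]{hilb}.

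\subsection{Outline}

Notation and standard facts are collected in \S \ref{s:prelim}. The main theorem is stated and proved in \S \ref{s:fchar}. We deduce the rationality of Hilbert series in \S \ref{s:hilb}, and work through an example in \S \ref{s:ex}.

\section{Preliminaries} \label{s:prelim}

All schemes are separated and noetherian over $\bC$, and have finite Krull dimension. We write $\rK(X)$ for the Grothendieck group of coherent sheaves on $X$. It is a module over the Grothendieck ring $\rK'(X)$ of vector bundles. On these groups, $f_*$ means derived pushforward along a proper map $f$. We use the projection formula and flat base change freely.

\subsection{Modules over tca's} \label{ss:modules}

Let $\bV=\bC^{\infty}$, and let $\cV_X$ be the category of polynomial representations of $\GL(\bV)$ on quasi-coherent $\cO_X$-modules. Its objects have the form $W=\bigoplus_{\lambda} W_{\lambda} \otimes \bS_{\lambda}(\bV)$, where $\bS_\lambda$ is the Schur functor, and are graded by $|\lambda|$. By Schur--Weyl duality they correspond to sequences of symmetric group representations. We write $W \in \cV_X^{\fgen}$ if the $W_{\lambda}$ are coherent and almost all zero. Let $\ell(\lambda)$ be the number of rows of $\lambda$, and let $\ell(W)$ be the supremum of $\ell(\lambda)$ over all $\lambda$ with $W_{\lambda} \ne 0$.

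The functor $W \mapsto W(\bC^n)=\bigoplus_{\lambda} W_{\lambda} \otimes \bS_{\lambda}(\bC^n)$ is exact, respects tensor products, and kills exactly the summands with more than $n$ rows. Let $\tau_n W$ be the quotient of $W$ by those summands. Thus a complex $\tau_n W_{\bullet}$ is exact if and only if $W_{\bullet}(\bC^n)$ is.

For a vector bundle $\cE$ of rank $d$ on $X$, the Cauchy formula gives
\[
A=\bA(\cE):=\Sym(\cE \otimes \bV)=\bigoplus_{\ell(\lambda) \le d} \bS_{\lambda}(\cE) \otimes \bS_{\lambda}(\bV).
\]
An {\bf $A$-module} is a module object $M$ in $\cV_X$. By Pieri's rule, $\tau_n M$ is a quotient module of $M$. We call $M$ {\bf finitely generated} if it is a quotient of $A \otimes W$ with $W \in \cV_X^{\fgen}$. In that case $\ell(M) \le d+\ell(W)<\infty$, by the Littlewood--Richardson rule.

Suppose $\ell(M) \le n$. Then $M$ is finitely generated if and only if $M(\bC^n)$ is finitely generated over $A(\bC^n)$, since evaluation detects both coherence of the $M_\lambda$ and generation in degrees $\le p$. Consequently, finitely generated $A$-modules form an abelian category \cite{delta}. Its Grothendieck group is $\rK(A)$. A bounded complex with finitely generated cohomology, that is, an object of $\rD^b_{\fgen}(A)$, has a class in $\rK(A)$, namely the alternating sum of its cohomology.

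\subsection{Symmetric functions}

Our reference is \cite[Chapter~I]{macdonald}. We have $\Lambda=\bZ[s_1,s_2,\ldots]$, and we set $s_0=1$ and $s_j=0$ for $j<0$. Let $s_{\lambda}$ be the Schur function, let $\Lambda_k$ be the degree $k$ part of $\Lambda$, and put $\wh{\Lambda}(X)=\prod_{k \ge 0} \Lambda_k \otimes \rK(X)$. If all $W_{\lambda}$ are coherent, the {\bf formal character} of $W \in \cV_X$ is
\[
\Theta_W=\sum_{\lambda} s_{\lambda} [W_{\lambda}] \in \wh{\Lambda}(X).
\]
This defines a homomorphism $\Theta \colon \rK(A) \to \wh{\Lambda}(X)$. The series $\sigma_k$ are Taylor coefficients:
\begin{equation} \label{eq:taylor}
\sigma(x):=\sum_{j \ge 0} s_j x^j=\sum_{k \ge 0} \sigma_k (x-1)^k.
\end{equation}
In each degree of $\Lambda$ this is an identity of polynomials in $x$. Let $\wt{\Lambda}$ be the polynomial ring over $\Lambda$ in symbols $\sigma_0,\sigma_1,\ldots$.

\begin{lemma} \label{lem:indep}
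The natural map $\wt{\Lambda} \otimes \rK(X) \to \wh{\Lambda}(X)$ is injective.
\end{lemma}

\begin{proof}
A given element of the source involves only $s_1,\ldots,s_{N-1}$ and $\sigma_0,\ldots,\sigma_k$, for some $N \ge 1$ and $k$. In the target, set $s_j=0$ for $j>N+k$. Then $\sigma_i$ becomes $\sum_{j=0}^k \binom{N+j}{i} s_{N+j}$ plus a polynomial in $s_1,\ldots,s_{N-1}$. The matrix $\big(\binom{N+j}{i}\big)_{0 \le i,j \le k}$ is invertible over $\bZ$, because it relates the bases $\{x^{N+j}\}$ and $\{(x-1)^i\}$ of $\bZ[x]/(x-1)^{k+1}$. Our substitution is therefore an isomorphism of polynomial rings over $\bZ$, and it remains one after tensoring with $\rK(X)$.
\end{proof}

For a formal series in $z_1^{\pm 1},\ldots,z_n^{\pm 1}$ with coefficients $g_a \in \rK(X)$, define
\[
\Phi\Big(\sum_{a \in \bZ^n} g_a z^a\Big)=\sum_{a \in \bZ^n} s_{a_1} \cdots s_{a_n} g_a \in \wh{\Lambda}(X).
\]
Only finitely many terms contribute in each degree. Put $\delta(z)=\prod_{i<j} (1-z_j/z_i)$, and let $\Theta_W(z)=\sum_{\lambda} s_{\lambda}(z_1,\ldots,z_n)[W_{\lambda}]$ be the specialization of $\Theta_W$ to $n$ variables.

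\begin{lemma} \label{lem:jt}
If $\ell(W) \le n$ then $\Theta_W=\Phi(\delta(z)\Theta_W(z))$.
\end{lemma}

\begin{proof}
For $\ell(\lambda) \le n$, the bialternant formula reads $\delta(z)s_{\lambda}(z)=\det(z_i^{\lambda_j-j+i})$. Applying $\Phi$ gives $\det(s_{\lambda_j-j+i})$, which is $s_{\lambda}$ by the Jacobi--Trudi identity.
\end{proof}

\subsection{K-theory of Grassmann bundles}

Let $\pi \colon \Gr_r(\cE) \to X$ be the bundle of rank $r$ quotients of $\cE$, with its universal sequence $0 \to \cR \to \pi^*\cE \to \cQ \to 0$. A symmetric polynomial $f(x_1,\ldots,x_r)$ over $\bZ$ gives a class $f(\cQ) \in \rK'(\Gr_r(\cE))$, by substituting $[\lw^i \cQ]$ for the $i$th elementary symmetric polynomial. For instance, $s_{\lambda}(\cQ)=[\bS_{\lambda}(\cQ)]$. For $\ell(\lambda) \le r$, put
\[
M^{(r)}_{\lambda}=m_{\lambda}(x_1-1,\ldots,x_r-1),
\]
where $m_{\lambda}$ is the monomial symmetric polynomial. These form a $\bZ$-basis of the symmetric polynomials in $r$ variables. The following two facts are standard, and we include proofs for completeness.

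\begin{lemma} \label{lem:nilp}
For $|\lambda| \gg 0$, the class $M^{(r)}_{\lambda}(\cQ)$ annihilates $\rK(\Gr_r(\cE))$.
\end{lemma}

\begin{proof}
Let $\rho \colon Z \to \Gr_r(\cE)$ be the full flag bundle of $\cQ$. Then $\rho_*\rho^*$ is the identity, and $\rho^*M^{(r)}_{\lambda}(\cQ)=m_{\lambda}([\cL_1]-1,\ldots,[\cL_r]-1)$ for line bundles $\cL_i$. It is enough to see that $[\cL]-1$ lowers the filtration of $\rK(Z)$ by dimension of support, for any line bundle $\cL$. The $k$th step of this filtration is generated by the $[\cO_T]$ with $T \subset Z$ integral, closed, and of dimension $\le k$. The sheaves $\cL|_T$ and $\cO_T$ are isomorphic on a dense open subset of $T$. By the localization sequence, their difference comes from the complement, which has smaller dimension.
\end{proof}

\begin{lemma} \label{lem:pairing}
Let $c \in \rK(\Gr_r(\cE))$. If $\pi_*(f(\cQ)c)=0$ for every symmetric polynomial $f$, then $c=0$.
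\end{lemma}

\begin{proof}
On $\Gr_r(\cE) \times_X \Gr_r(\cE)$, with projections $p_1$ and $p_2$, the map $p_1^*\cR \to p_2^*\cQ$ is a regular section cutting out the diagonal. The terms of its Koszul complex are
\[
\lw^k(p_1^*\cR \otimes p_2^*\cQ^{\vee})=\bigoplus_{|\lambda|=k} p_1^*\bS_{\lambda^{\dagger}}(\cR) \otimes p_2^*\bS_{\lambda}(\cQ^{\vee}),
\]
where $\lambda$ fits in the $r \times (d-r)$ rectangle and $\lambda^\dagger$ is its transpose. These terms and the diagonal are flat over the second factor. We may therefore tensor the resolution with a sheaf pulled back along $p_2$, and then push forward along $p_1$. This gives, for all $b \in \rK(\Gr_r(\cE))$,
\[
b=\sum_{\lambda \subseteq r \times (d-r)} (-1)^{|\lambda|} [\bS_{\lambda^{\dagger}}(\cR)] \cdot \pi^*\pi_*([\bS_{\lambda}(\cQ^{\vee})]\, b).
\]
Take $b=[\det \cQ]^{d-r}c$. Each $\bS_{\lambda}(\cQ^{\vee}) \otimes (\det \cQ)^{d-r}$ is a Schur functor of $\cQ$, since $\lambda_1 \le d-r$. So every term on the right vanishes. Hence $b=0$, and $c=0$.
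\end{proof}

\section{Formal characters} \label{s:fchar}

\subsection{The main theorem}

Fix $\cE$ of rank $d$ on $X$, and let $A=\bA(\cE)$. For $0 \le r \le d$, define
\begin{align*}
i_r \colon \Lambda \otimes \rK(\Gr_r(\cE)) &\to \rK(A), &
s_{\mu} \otimes [\cF] &\mapsto [\bS_{\mu}(\bV) \otimes \rR\pi_*(\cF \otimes \bA(\cQ))], \\
\theta_r \colon \Lambda \otimes \rK(\Gr_r(\cE)) &\to \wt{\Lambda} \otimes \rK(X), &
s_{\mu} \otimes c &\mapsto s_{\mu} \sum_{\ell(\lambda) \le r} \sigma_{\lambda_1} \cdots \sigma_{\lambda_r}\, \pi_*(M^{(r)}_{\lambda}(\cQ)\, c).
\end{align*}
Here $\lambda$ is padded with zeros to length $r$, so $\sigma_0$ occurs $r-\ell(\lambda)$ times. The sum is finite by Lemma~\ref{lem:nilp}. To see that $i_r$ makes sense, note that $\rR^j\pi_*(\cF \otimes \bA(\cQ))$ has at most $r$ rows, and that its value on $\bC^r$ is a higher direct image of a coherent sheaf under the proper map $\Spec \bA(\cQ)(\bC^r) \to \Spec A(\bC^r)$. It is thus finitely generated, and zero for $j \gg 0$. Let $i$ and $\theta$ be the sums of these maps over $r$. By Lemma~\ref{lem:indep} we may view $\theta$ as a map to $\wh{\Lambda}(X)$.

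\begin{theorem}[Sam--Snowden] \label{thm:main}
We have the following.
\begin{enumerate}
\item The map $i \colon \bigoplus_{r=0}^d \Lambda \otimes \rK(\Gr_r(\cE)) \to \rK(A)$ is an isomorphism.
\item If $M \in \rD^b_{\fgen}(A)$ and $[M]=\sum_{r=0}^d i_r(c_r)$, then
\[
\Theta_M=\sum_{r=0}^d \theta_r(c_r).
\]
Thus $\Theta_M$ belongs to $\wt{\Lambda} \otimes \rK(X)$.
\item The map $\Theta$ is injective on $\rK(A)$.
\end{enumerate}
\end{theorem}

We prove the theorem after four lemmas. For any vector bundle $\cQ$, let
\[
\sigma(\cQ)=\sum_{\lambda} s_{\lambda}[\bS_{\lambda}(\cQ)], \qquad S_{\cQ}(z)=\sum_{k \ge 0} [\Sym^k \cQ] z^k.
\]
These series have coefficients in $\rK'$. The first is the character of $\bA(\cQ)$, and its specialization to $n$ variables is $S_{\cQ}(z_1) \cdots S_{\cQ}(z_n)$. Both are multiplicative in short exact sequences of bundles, by the usual filtration of a symmetric algebra.

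\begin{lemma} \label{lem:formula}
For $c \in \rK(\Gr_r(\cE))$ we have
\[
\Theta(i_r(s_{\mu} \otimes c))=s_{\mu}\, \pi_*(\sigma(\cQ)c)=\theta_r(s_{\mu} \otimes c).
\]
Moreover, $\theta$ is injective.
\end{lemma}

\begin{proof}
The first equality holds because $\rR\pi_*$ is computed on multiplicity sheaves. By the Cauchy identity and \eqref{eq:taylor},
\[
\sum_{\lambda} s_{\lambda} \cdot s_{\lambda}(x_1,\ldots,x_r)=\sigma(x_1) \cdots \sigma(x_r)=\sum_{\ell(\lambda) \le r} \sigma_{\lambda_1} \cdots \sigma_{\lambda_r} M^{(r)}_{\lambda}(x_1,\ldots,x_r).
\]
Evaluating on $\cQ$ gives the second equality.

Suppose $\theta$ kills $\sum_{r,\mu} s_{\mu} \otimes c_{r,\mu}$. The elements $s_{\mu}\sigma_{\lambda_1} \cdots \sigma_{\lambda_r}$, indexed by triples $(\mu,r,\lambda)$, form a $\bZ$-basis of $\wt{\Lambda}$. Hence $\pi_*(M^{(r)}_{\lambda}(\cQ)c_{r,\mu})=0$ for all such triples, and $c_{r,\mu}=0$ by Lemma~\ref{lem:pairing}.
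\end{proof}

\subsection{Truncated free resolutions}

The next lemma is a form of Hilbert's syzygy theorem.

\begin{lemma} \label{lem:res}
A finitely generated $A$-module $M$ with $\ell(M) \le n$ has a finite resolution by modules of the form $\tau_n(A \otimes W)$ with $W \in \cV_X^{\fgen}$.
\end{lemma}

\begin{proof}
Put $U=\cE \otimes \bV$, and let $N=\lw^{\bullet}U \otimes M$ be the Koszul complex of $M$. Its differential $\partial$ preserves the grading of $\cV_X$. Give $C=A \otimes N$ the differential $\partial'-1 \otimes \partial$, where $\partial'$ is the Koszul differential of $A \otimes \lw^{\bullet}U$. This is a complex of $A$-modules, with an augmentation $A \otimes M \to M$. Since $\partial'$ lowers the degree of the factor $N$, the objects $F_p=A \otimes N_{\le p}$ are subcomplexes of $C$. The quotient $F_p/F_{p-1}$ is $A$ tensored with the degree $p$ part of $(N,-\partial)$.

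Now evaluate on $\bC^n$. Locally on $X$, choose a basis $u_1,\ldots,u_{dn}$ of $U(\bC^n)$. Then $C(\bC^n)$ is the Koszul complex of the regular sequence $t_1-u_1,\ldots,t_{dn}-u_{dn}$ on $M(\bC^n)[t_1,\ldots,t_{dn}]$, so it resolves $M(\bC^n)$. The total homology of $N(\bC^n)$ is finitely generated over $A(\bC^n)$ and killed by $U(\bC^n)$. It therefore lies in degrees $\le p$ for some $p$. As $A$ is $\cO_X$-flat, $(F_k/F_{k-1})(\bC^n)$ is exact for all $k>p$. Since $C$ is the union of the $F_k$, we see that $F_p(\bC^n)$ already resolves $M(\bC^n)$.

It follows that $\tau_n F_p$ resolves $\tau_n M=M$. Its $j$th term is $\tau_n(A \otimes (\lw^j U \otimes M)_{\le p})$, which has the required form and vanishes for $j>p$.
\end{proof}

The functor $W \mapsto \tau_n(A \otimes W)$ is exact, and kills the summands of $W$ with more than $n$ rows. It induces a homomorphism
\[
P_n \colon \bZ[z_1,\ldots,z_n]^{S_n} \otimes \rK(X) \to \rK(A), \qquad s_{\lambda}(z)[\cF] \mapsto [\tau_n(A \otimes \cF \otimes \bS_{\lambda}(\bV))].
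\]
By Lemma~\ref{lem:res}, every element of $\rK(A)$ is $P_n(w)$ for some $n$ and $w$. Truncation does not affect the value on $\bC^n$, so
\begin{equation} \label{eq:special}
\Theta_{P_n(w)}(z)=S_{\cE}(z_1) \cdots S_{\cE}(z_n)\, w.
\end{equation}
For any Laurent polynomial $u$ in $z_1,\ldots,z_n$ with coefficients in $\rK(X)$, symmetric or not, define
\[
J^n_{\cE}(u)=\Phi\big(\delta(z)\, S_{\cE}(z_1) \cdots S_{\cE}(z_n)\, u\big).
\]
Lemma~\ref{lem:jt} and \eqref{eq:special} give
\begin{equation} \label{eq:lift}
\Theta_{P_n(w)}=J^n_{\cE}(w).
\end{equation}

\subsection{Eliminating a variable}

Let $\cG(\cE) \subset \wh{\Lambda}(X)$ be the image of $\theta$. By Lemma~\ref{lem:formula}, it is the $\Lambda$-submodule generated by the series $\pi_*(\sigma(\cQ)c)$, for $0 \le r \le d$ and $c \in \rK(\Gr_r(\cE))$. Taking $r=0$ shows that it contains $\Lambda \otimes \rK(X)$.

When $d>0$, let $q \colon \bP=\Gr_1(\cE) \to X$ be the projective bundle. Write its universal sequence as $0 \to \cE' \to q^*\cE \to \cL \to 0$, and put $L=[\cL]$. Multiplicativity of $S$ and the cohomology of projective space give
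\begin{equation} \label{eq:proj}
S_{\cE'}(z)=(1-Lz)\,q^*S_{\cE}(z), \qquad q_*(L^k q^*\xi)=[\Sym^k \cE]\,\xi \quad (k \ge 0,\ \xi \in \rK(X)).
\end{equation}

\begin{lemma} \label{lem:push}
If $d>0$ and $g \in \cG(\cE')$ then $q_*(\sigma(\cL)g) \in \cG(\cE)$.
\end{lemma}

\begin{proof}
We may assume $g=\pi'_*(\sigma(\cQ')c)$, where $\pi' \colon \Gr_r(\cE') \to \bP$ has universal subbundle $\cR'$ and quotient $\cQ'$. On $\Gr_r(\cE')$, the bundle $\cE/\cR'$ is an extension of $\cL$ by $\cQ'$. It defines a map $f \colon \Gr_r(\cE') \to \Gr_{r+1}(\cE)$ of proper $X$-schemes such that $f^*\sigma(\cQ)=\sigma(\cL)\sigma(\cQ')$. By the projection formula,
\[
q_*(\sigma(\cL)g)=(q\pi')_*(f^*\sigma(\cQ) \cdot c)=\pi_*(\sigma(\cQ) \cdot f_*c). \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:key}
We have $J^n_{\cE}(u) \in \cG(\cE)$ for all $n$ and $u$.
\end{lemma}

\begin{proof}
We induct on $n$, for all pairs $(X,\cE)$ at once. If $n=0$ or $d=0$ then $J^n_{\cE}(u)$ lies in $\Lambda \otimes \rK(X)$, and we are done. Otherwise, by additivity, we may take $u=z_1^m v$ with $m \in \bZ$ and $v$ a Laurent polynomial in $z_2,\ldots,z_n$. Below, $J^{n-1}$ and the elementary symmetric polynomials $e_k$ refer to these $n-1$ variables. We have
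\[
\delta(z_1,\ldots,z_n)=\delta(z_2,\ldots,z_n) \sum_{k=0}^{n-1} (-1)^k e_k z_1^{-k}.
\]
Collecting the coefficient of $z_1^j$ in the definition of $J^n_{\cE}(u)$, we find
\[
J^n_{\cE}(u)=\sum_{j \ge 0} s_j J^{n-1}_{\cE}(v_j), \qquad v_j=\sum_{k=0}^{n-1} (-1)^k e_k\, [\Sym^{j-m+k}\cE]\, v,
\]
where negative symmetric powers are zero. We compare $v_j$ with the Laurent polynomial
\[
v'_j=\sum_{k=0}^{n-1} (-1)^k e_k\, q_*(L^{j-m+k}q^*v)=q_*\Big(L^{j-m} \prod_{a=2}^n (1-Lz_a) \cdot q^*v\Big).
\]
The second formula in \eqref{eq:proj} shows that $v_j=v'_j$ for $j \ge m$. The first, with the projection formula, shows that
\[
J^{n-1}_{\cE}(v'_j)=q_*\big(L^j J^{n-1}_{\cE'}(L^{-m}q^*v)\big),
\]
since each factor $1-Lz_a$ turns $q^*S_{\cE}(z_a)$ into $S_{\cE'}(z_a)$. Multiply by $s_j$ and sum over $j$. As $\sum_j s_jL^j=\sigma(\cL)$, we obtain
\begin{equation} \label{eq:recursion}
J^n_{\cE}(z_1^m v)=q_*\big(\sigma(\cL)\, J^{n-1}_{\cE'}(L^{-m}q^*v)\big)+\sum_{0 \le j<m} s_j J^{n-1}_{\cE}(v_j-v'_j).
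\end{equation}
The first term lies in $\cG(\cE)$ by the inductive hypothesis for $(\bP,\cE')$ and Lemma~\ref{lem:push}. The second is a finite sum, and lies in $\cG(\cE)$ by the inductive hypothesis for $(X,\cE)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa \in \rK(A)$, and write $\kappa=P_n(w)$. The series $S_{\cE}(z)$ has constant term~1 and so is invertible. If $\Theta_{\kappa}=0$, then \eqref{eq:special} forces $w=0$, and hence $\kappa=0$. This proves~(c).

For arbitrary $\kappa$, equation \eqref{eq:lift} and Lemma~\ref{lem:key} show that $\Theta_{\kappa}=\theta(c)$ for some $c$. Since $\Theta \circ i=\theta$ by Lemma~\ref{lem:formula}, part~(c) gives $\kappa=i(c)$. Thus $i$ is surjective. It is injective because $\theta$ is. This proves~(a), and (b) is the identity $\Theta \circ i=\theta$.
\end{proof}

\begin{remark}
If one only wants to know that $\Theta_M \in \wt{\Lambda}$ when $X$ is a point and $d>0$, the proof can stop at \eqref{eq:lift}. That equation writes $\Theta_M$ as an integer combination of products of the series $\sum_{j \ge m} \binom{j-m+d-1}{d-1}s_j$. The binomial coefficient is an integer-valued polynomial in $j$ of degree $d-1$. So each such series is an integer combination of $\sigma_0,\ldots,\sigma_{d-1}$ and finitely many $s_j$.
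\end{remark}

\section{Hilbert series} \label{s:hilb}

The rationality theorems of \cite[\S 4]{hilb} follow by specialization, as they do there. Let $\varphi$ be the continuous ring homomorphism that sends the $j$th power sum to $jt_j$. The {\bf enhanced Hilbert series} of $M$ is $\wt{\rH}_M=\varphi(\Theta_M)$, with coefficients in $\rK(X) \otimes \bQ$. Setting $t_1=t$ and $t_j=0$ for $j \ge 2$ gives the {\bf Hilbert series} $\rH_M(t)$. Over a point this is $\sum_n \dim(M_n)t^n/n!$, where $M_n$ is the $S_n$-representation attached to $M$. Put $T_k=\sum_{j \ge 1} \binom{j}{k}t_j$.

\begin{corollary}
Let $M$ be a finitely generated $\bA(\cE)$-module, with $[M]=\sum_r i_r(c_r)$. Then
\[
\wt{\rH}_M=\sum_{r=0}^d f_r\, e^{rT_0},
\]
where $f_r$ is a polynomial in the $t_j$ and $T_j$ with $j \ge 1$ that depends only on $c_r$. In particular, $\rH_M(t)$ is a polynomial in $t$ and $e^t$.
\end{corollary}

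\begin{proof}
We have
\[
\varphi(\sigma(x))=\exp\Big(\sum_{j \ge 1} t_jx^j\Big)=e^{T_0}\exp\Big(\sum_{k \ge 1} T_k(x-1)^k\Big).
\]
By \eqref{eq:taylor}, $\varphi(\sigma_k)$ is $e^{T_0}$ times a polynomial in $T_1,\ldots,T_k$. Each term of $\theta_r(c_r)$ contains exactly $r$ of the $\sigma$'s, so the first claim follows from Theorem~\ref{thm:main}(b). The specialization to $\rH_M(t)$ sends $T_0$ and $T_1$ to $t$, and the other $T_k$ to zero.
\end{proof}

\section{An example} \label{s:ex}

The recursion \eqref{eq:recursion} computes the components $c_r$ from a resolution in finitely many variables. We illustrate it with the third sequence from the introduction.

\begin{example}
Let $X$ be a point, let $d=1$, and take
\[
M=\tau_2(A \otimes \lw^2\bV)=\bigoplus_{j \ge 1} \bS_{(j,1)}(\bV).
\]
Then $[M]=P_2(z_1z_2)$. Here $\bP$ is a point, $L=1$ and $\cE'=0$. In \eqref{eq:recursion} we have $m=1$, $v=z_2$, $v_0=-z_2^2$ and $v'_0=z_2-z_2^2$. Therefore
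\[
\Theta_M=\sigma_0 J^1_{\cE'}(z_2)-J^1_{\cE}(z_2)=\sigma_0s_1-(\sigma_0-1).
\]
Thus $c_0=1$ and $c_1=s_1-1$, in agreement with the exact sequence
\[
0 \to M \to A \otimes \bV \to A \to \bC \to 0.
\]
\end{example}

\begin{thebibliography}{Mac}

\bibitem[DP]{DP}
Lionel Darondeau, Piotr Pragacz, Universal Gysin formulas for flag bundles, {\it Internat. J. Math.} {\bf 28} (2017), no.~11, 1750077, arXiv:1510.07852.

\bibitem[Ges]{gessel}
Ira~M. Gessel, Symmetric functions and P-recursiveness, {\it J. Combin. Theory Ser. A} {\bf 53} (1990), no.~2, 257--285.

\bibitem[Kap]{kapranov}
M.~M. Kapranov, On the derived category of coherent sheaves on Grassmann manifolds, {\it Math. USSR-Izv.} {\bf 24} (1985), no.~1, 183--192.

\bibitem[Mac]{macdonald}
I.~G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[SS1]{hilb}
Steven~V Sam, Andrew Snowden, Hilbert series for twisted commutative algebras, {\it Algebr. Comb.} {\bf 1} (2018), no.~1, 147--172, arXiv:1705.10718.

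\bibitem[SS2]{symu1}
Steven~V Sam, Andrew Snowden, GL-equivariant modules over polynomial rings in infinitely many variables. II, {\it Forum Math. Sigma} {\bf 7} (2019), e5, arXiv:1703.04516. Theorem numbers are as cited in \cite{hilb}.

\bibitem[Sno]{delta}
Andrew Snowden, Syzygies of Segre embeddings and $\Delta$-modules, {\it Duke Math. J.} {\bf 162} (2013), no.~2, 225--277, arXiv:1006.5248.

\end{thebibliography}

\end{document}
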